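\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\Pc}{\mathcal P_c}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\col}{\operatorname{col}}

\title[Singular barycenters on sub-Riemannian manifolds]{Singular barycenters and nonexistence of multi-marginal Monge solutions on sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a Riemannian manifold, one absolutely continuous marginal forces the barycentric multi-marginal problem to have a Monge solution and the Wasserstein barycenter to be absolutely continuous. We prove that both theorems are false in sub-Riemannian geometry. They fail, with four marginals, in every Carnot group whose horizontal lines are all abnormal, hence in every nonabelian free Carnot group except the Heisenberg group, and in every product of two nonabelian Carnot groups. Three marginals suffice in nonabelian free groups of rank at least four. The examples include groups of step two, where both theorems hold for two marginals. We also prove that every complete sub-Riemannian manifold with a proper distribution, the Heisenberg group included, carries a countable family of measures with bounded densities whose barycenter is singular.
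\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Consider a metric measure space $(M,d,\m)$, and write $\Pc(M)$ for its compactly supported probability measures. The barycentric cost of $m$ points is
\[
 c(x_1,\ldots,x_m)=\inf_{y\in M}\sum_{i=1}^m d^2(x_i,y).
\]
For $\mu_1,\ldots,\mu_m\in\Pc(M)$, the multi-marginal Kantorovich problem is to minimize
\begin{equation}\label{kp}\tag{KP}
 \int_{M^m}c\,d\gamma
\end{equation}
over the measures $\gamma$ with marginals $\mu_1,\ldots,\mu_m$. The Monge problem is to minimize
\begin{equation}\label{mp}\tag{MP}
 \int_M c(x,T_2(x),\ldots,T_m(x))\,d\mu_1(x)
\end{equation}
over the maps with $(T_i)_\sharp\mu_1=\mu_i$. A \emph{Wasserstein barycenter} of a finite or countable family $(\mu_i)$, with positive weights $\lambda_i$ of sum one, is a minimizer of $\nu\mapsto\sum_i\lambda_iW_2^2(\mu_i,\nu)$. Finite families will always have equal weights.

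The theory rests on two statements. If $\mu_1\ll\m$, then \eqref{kp} is solved by a map, and the barycenter is absolutely continuous. In Euclidean space these are the theorems of Gangbo and \'Swi\k{e}ch \cite{GS98} and of Agueh and Carlier \cite{AC11}. Kim and Pass proved them on compact Riemannian manifolds \cite{KP15,KP17}. They also proved the second one for infinite families which give positive weight to a measure with bounded density \cite[Section~6]{KP17}. For Alexandrov and RCD spaces, see Jiang \cite{Jia17} and Han, Liu and Zhu \cite{HLZ24}. Singular barycenters are known to occur on metric graphs, where geodesics branch; see \cite{BM26}.

The sub-Riemannian theory was begun by Pass, Pinamonti and Vedovato \cite{PPV21} on the Heisenberg group $\mathbb H$. Lin \cite{Lin26} proved both statements for finite families on ideal manifolds, which have no nonconstant abnormal minimizers, under a hypothesis on the marginals (Condition~B). He also showed that his balance condition breaks down in $\mathbb H\times\R$. This leaves open whether the statements themselves hold on general sub-Riemannian manifolds. The case $m=2$ suggests that they should, at least in Carnot groups of step two. There optimal maps exist and are unique \cite{AL09,FR10}, geodesics do not branch, and the measure contraction property holds \cite{BR20}, so that Wasserstein midpoints are absolutely continuous \cite{CM17}.

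In this paper, we show that both statements are false. Let $G$ be a Carnot group of rank $k$ in which every horizontal line is abnormal, or a product of two nonabelian Carnot groups. For every $m\ge4$ we construct marginals, the first with bounded density, such that \eqref{mp} has no solution and the barycenter lives on a set of Euclidean dimension $k$ (Theorem~\ref{thm:main}). In nonabelian free groups of rank at least four, $m=3$ is enough. The theorem covers every nonabelian free Carnot group other than $\mathbb H$, and also $\mathbb H\times\mathbb H$. It implies that ideality cannot be removed from the main theorems of \cite{Lin26}, even in step two (Corollary~\ref{cor:A}). We then show that the theorem of Kim and Pass on infinite families fails on \emph{every} complete sub-Riemannian manifold whose distribution is proper on an open set, ideal or not, even if each marginal has a bounded density (Theorem~\ref{thm:countable}).

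Both results come from one construction (Theorem~\ref{thm:set}). We build a $k$-dimensional Cantor set $S$ and a convex function whose gradient spreads $S$ over a set of positive volume, although its horizontal second differences are bounded at the points of $S$. This function is the potential of the first marginal. Moreover, all vertical displacements within $S$ are controlled by a single vertical covector. An abnormal geodesic gives the squared distance a convex corner in one such direction, and on $S$ this corner is enough to balance the first potential. The vertical part of the initial covector is then no longer determined by the potential, which allows mass to split.

The set $S$ is a refinement of the tangency sets of Alberti \cite{Alb91} and Balogh \cite{Bal03}; see also \cite{AMM25}. We also use the observation that a point sitting at the barycenter absorbs a vertical imbalance, which underlies \cite[Theorem~4.5]{Lin26}.

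The article is organized as follows. Sections~\ref{sec:sr} and~\ref{sec:kp} contain lower bounds for the squared distance and an optimality criterion. Section~\ref{sec:set} constructs $S$. Section~\ref{sec:monge} treats finite families in Carnot groups, and Section~\ref{sec:countable} treats countable families. Section~\ref{sec:further} lists what is left open.

\section{Sub-Riemannian geometry}\label{sec:sr}

Let $(M,\D,g)$ be a complete sub-Riemannian manifold of dimension $n$, with distance $d$, Hamiltonian $H$, exponential map $\exp_y$ and a smooth positive measure $\m$. Our reference for the standard theory is \cite{ABB20}.

\subsection{Geodesics}
The adjoint equation is linear, so the sum of a normal lift and an abnormal lift of a curve is again a normal lift of that curve. Ample geodesics are not abnormal, and their covectors contain a nonempty Zariski open subset of each fiber. This gives the following result.

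\begin{proposition}[{\cite[Chapter~3 and Section~5.2]{ABR18}}]\label{prop:ample}
For every $y\in M$ and almost every $p\in T_y^*M$, the geodesic $\exp_y(tp)$, $t\in[0,1]$, is not abnormal.
\end{proposition}

Let $G$ be a Carnot group with Lie algebra $V_1\oplus\cdots\oplus V_s$ and rank $k=\dim V_1$. We use exponential coordinates $y=(\xi,z)$, where $\xi\in V_1=\R^k$ is written in an orthonormal basis. For $\eta\in V_1$, the covector $\eta\cdot d\xi$ at $y$ generates the \emph{horizontal line} $t\mapsto ye^{t\eta}$. We call this covector \emph{straight}. The abnormal lifts of the line start at the left translates of the nonzero elements of
\begin{equation}\label{eq:Aeta}
 A(\eta)=\Ann\bigl(\operatorname{span}\{\operatorname{ad}_\eta^jV_1:j\ge0\}\bigr).
\end{equation}
Thus every horizontal line is abnormal if $\dim V_2\ge\dim V_1$, or if $\dim V_{j+1}>\dim V_j$ for some $j$. One of these holds in every nonabelian free Carnot group other than $\mathbb H$.

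The control of a normal extremal with initial covector $p$ and initial velocity $\eta$ has initial derivative $p([\eta,\cdot\,])$. Hence, if $\eta$ is not central, an arbitrarily small element of $\Ann(\D_y)$ can be added to the straight covector so that the geodesic is not a line. Its endpoint then differs from $ye^\eta$, since its projection to $V_1$ has length $|\eta|$ and is not a segment traversed at constant velocity.

\subsection{Lower supports of the squared distance}
From now on, $\D$ has constant rank $k<n$ near a point $o$, and $q=n-k$. We choose coordinates $y=(\xi,z)\in\R^k\times\R^q$ centered at $o$ in which
\[
 \D_y=\{(u,B(y)u):u\in\R^k\},\qquad B(0)=0.
\]
Exponential coordinates on a Carnot group have this form, and it is preserved by rotations of $z$. Fix a closed Euclidean ball $K$ centered at $0$ inside the chart, and $R>0$ such that the metric ball $B_d(o,3R)$ lies in the interior of $K$. For $y,y'\in K$, set
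\[
 v(y,y')=z'-z-B(y)(\xi'-\xi),\qquad \rho(y,y')^2=|y'-y|^2+|v(y,y')|.
\]
Since $B$ is Lipschitz,
\begin{equation}\label{eq:cocycle}
 |v(y,y'')-v(y,y')-v(y',y'')|\le C|y'-y|\,|y''-y'|.
\end{equation}
So $\rho$ is symmetric and satisfies the triangle inequality, up to constant factors. Integrating $\dot z=B\dot\xi$ along horizontal curves gives
\begin{equation}\label{eq:rho-d}
 \rho\le Cd\qquad\text{on }K\times K.
\end{equation}
A covector $p\in\R^n$ at $y$ has a \emph{horizontal part} $\eta\in\R^k$ and a \emph{vertical part} $\omega\in\R^q$, defined by
\[
 p\cdot(y'-y)=\eta\cdot(\xi'-\xi)+\omega\cdot v(y,y').
\]
Thus $\omega$ is the $z$-component of $p$. We identify elements of $\Ann(\D_y)$ with their vertical parts, and we write $X(y,p)=\exp_y(-p)$.

\begin{proposition}\label{prop:lower}
There is $\kappa>0$ with the following properties. Let $y\in K$, $|p|\le\kappa$ and $x=X(y,p)$.
\begin{itemize}
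\item[(1)] We have $\frac12d^2(x,y)=H(y,p)\le R^2/8$ and, for all $y'\in K$,
\begin{equation}\label{eq:lower}
 \tfrac12d^2(x,y')-\tfrac12d^2(x,y)\ge p\cdot(y'-y)+\kappa|y'-y|^2.
\end{equation}
\item[(2)] If the geodesic $X(y,tp)$, $t\in[0,1]$, has an abnormal lift starting at $\alpha$, with $|\alpha|\le1$, then $\kappa|\alpha\cdot v(y,y')|$ may be added to the right side of \eqref{eq:lower}.
\item[(3)] If this geodesic is not abnormal, then $p$ is a regular point of $X(y,\cdot)$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the classical calibration argument, and prove \eqref{eq:lower} for all $|p|\le(2+\max_K|B|)\kappa$. Let $f$ be the right side of \eqref{eq:lower}, multiplied by a fixed cutoff equal to $1$ near $K$. If $\kappa$ is small, the maps $y'\mapsto\exp_{y'}(-t\,d_{y'}f)$, $t\in[0,1]$, are compactly supported $C^1$-small perturbations of the identity in the chart. Hence they are diffeomorphisms. The method of characteristics gives a smooth solution of
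\[
 \partial_t\varphi_t+H(d\varphi_t)=0\quad\text{on }[0,1]\times M,\qquad\varphi_0=-f.
\]
Along a horizontal curve, $\frac{d}{dt}\varphi_t(\gamma_t)\le\frac12g(\dot\gamma,\dot\gamma)$, with equality along characteristics. Therefore
\[
 \varphi_1(x)+f(y')\le\tfrac12d^2(x,y'),\qquad \varphi_1(x)+f(y)=H(y,p)\ge\tfrac12d^2(x,y).
\]
This proves (1) for small $\kappa$. For (2), apply \eqref{eq:lower} to $p\pm\kappa\alpha$, which generate the same geodesic.

For (3), let $(\delta y,\delta p)$ be a nonzero solution of the linearized Hamiltonian system with $\delta y(0)=\delta y(1)=0$. Put $a=\delta p-D^2\varphi_t\,\delta y$, and let $L$ be the Jacobian matrix of the horizontal vector field $H_p(d\varphi_t)$ along the geodesic. Then
\[
 \delta\dot y=L\,\delta y+H_{pp}a,\qquad \dot a=-L^{T}a,\qquad
 \frac{d}{dt}(a\cdot\delta y)=H_{pp}(a,a)\ge0.
\]
Hence $H_{pp}(a,a)\equiv0$, that is, $a\in\Ann(\D)$. Since $a(0)\ne0$, the curve $a$ is an abnormal lift.
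\end{proof}

We call $(y,p)$ \emph{regular} if $y$ is interior to $K$, $|p|<\kappa$, and $p$ is a regular point of $X(y,\cdot)$. This is an open condition. By Propositions~\ref{prop:ample} and~\ref{prop:lower}, for each such $y$ it holds for almost every $|p|<\kappa$.

\begin{proposition}\label{prop:inverse}
Every regular covector has a neighborhood in which $(p'-p)\cdot(y'-y)\le\kappa|y'-y|^2$ implies
\[
 |y'-y|+|p'-p|\le C|X(y',p')-X(y,p)|.
\]
\end{proposition}

\begin{proof}
Solve $x=X(y,p)$ locally as $p=P(x,y)$, with $P$ smooth on a product of balls. By Proposition~\ref{prop:lower}(1), the function $\frac12d^2(x,y)=H(y,P(x,y))$ is smooth there. Its gradient in $y$ is $P$, and its Hessian in $y$ is at least $2\kappa$. Thus
\[
 (P(x',y')-P(x,y))\cdot(y'-y)\ge2\kappa|y'-y|^2-C|x'-x|\,|y'-y|.
\]
This bounds $|y'-y|$, and the bound on $|p'-p|$ follows because $P$ is Lipschitz.
\end{proof}

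\section{The multi-marginal Kantorovich problem}\label{sec:kp}

We use Kantorovich duality in the following form. Let $S\subset B_d(o,R/2)$ be compact. For $w\colon S\to\R$, $y\in S$, $|p|\le\kappa$ and $y'\in M$, put
\[
 F_w(y,p;y')=w(y)+\tfrac12d^2(X(y,p),y')-\tfrac12d^2(X(y,p),y).
\]

\begin{proposition}\label{prop:criterion}
Let $(\varpi_i)$ be finitely or countably many probability measures on $S\times\{|p|\le\kappa\}$ with the same projection $\nu$ to $S$, and let $\mu_i=X_\sharp\varpi_i$. Let $w_i$ be uniformly bounded continuous functions on $S$ with $\sum_i\lambda_iw_i=0$. Assume that
\begin{equation}\label{eq:criterion}
 \sum_i\lambda_iF_{w_i}(y_i,p_i;y')\ge0
\end{equation}
for all $(y_i,p_i)\in\supp\varpi_i$ and $y'\in K$, with equality only if $y_i=y'$ for all $i$. Then $\nu$ is the unique Wasserstein barycenter of $(\mu_i)$. For a finite family, the solutions of \eqref{kp} are exactly the images under $X$ of the couplings of the $\varpi_i$ whose base points all coincide.
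\end{proposition}

\begin{proof}
The points $x_i=X(y_i,p_i)$ lie in $B_d(o,R)$, so they are closer to $o$ than to any $y'\notin K$. Hence \eqref{eq:criterion} holds strictly for $y'\notin K$.

Let $x_i$ and $y'$ be random points, where $x_i$ has law $\mu_i$. By disintegration we may write $x_i=X(y_i,p_i)$, where $(y_i,p_i)$ has law $\varpi_i$. Since $\sum_i\lambda_i\int w_i\,d\nu=0$, the expectation of \eqref{eq:criterion} reads
\[
 \mathbb E\sum_i\lambda_id^2(x_i,y')\ge\sum_i\lambda_i\int d^2(X(y,p),y)\,d\varpi_i.
\]
Equality holds exactly when $y_i=y'$ almost surely for all $i$. It is attained by gluing the $\varpi_i$ along $\nu$. For the first assertion, apply this to optimal couplings between the $\mu_i$ and a competitor, glued along the competitor. For the second, apply it to a multi-marginal plan, with $y'$ a measurably chosen minimizer in the definition of $c$.
\end{proof}

\section{A convex function and its singular set}\label{sec:set}

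For $c_0>0$, let
\[
 \mathcal A=\{\alpha\in\R^q:|\alpha|\le1,\ |\alpha_i|\ge c_0\text{ for }i=1,\ldots,q\}.
\]

\begin{theorem}\label{thm:set}
Let $c_0>0$, and let $O\subset B_d(o,R/2)$ be a neighborhood of $o$. There are a compact set $S\subset O$ of Euclidean Hausdorff dimension $k$, a convex function $U$ on $\R^n$, a continuous map $\Pi\colon S\to\R^n$ and a constant $C$ such that:
\begin{itemize}
\item[(1)] If $b(y)$ is the vertical part of $\Pi(y)$, then $\Theta(y)=(\xi,b(y))$ maps $S$ homeomorphically onto a subset of $\R^n$ of positive Lebesgue measure.
\item[(2)] For $y\in S$ and $y'\in K$,
\[
 0\le U(y')-U(y)-\Pi(y)\cdot(y'-y)\le C\rho(y,y')^2.
\]
Moreover, the horizontal part of $\Pi$ is Lipschitz with respect to $\rho$.
\item[(3)] For $y,y'\in S$ and $\alpha\in\mathcal A$,
\[
 \rho(y,y')^2\le C\bigl(|\alpha\cdot v(y,y')|+|y'-y|^2\bigr).
\]
\item[(4)] On $S$, the function $\rho$ is comparable to an ultrametric.
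\end{itemize}
\end{theorem}

\begin{proof}
Let $N$ be a large integer. In this proof, $C$ and the constants in $O(\cdot)$ do not depend on $N$, while $C_N$ may.

\medskip\noindent\textbf{Step 0. Two Cantor sets.}
We define closed cubes in $\R^k$ of generation $j\ge8$ and side $N^{-j}(1+1/j)$. There is one cube of generation $8$, centered at $0$. Each cube of generation $j-1$ is divided into $N^k$ equal cells, and its children are the cubes of generation $j$ concentric with these cells. The cubes of each generation have total volume at least $N^{-8k}$. Hence the set $E$ of points lying in a cube of every generation has positive measure.

Color each child $Q$ by $\col(Q)\in\{1,\ldots,2^k\}$, according to the parities of its position in its parent. Distinct siblings of the same color are at distance at least $N^{-j}$. Choose a smooth cutoff $\chi_Q$, equal to $1$ on $Q$ and supported in the interior of its cell, with $|D^a\chi_Q|\le C(j^2N^j)^a$ for $a\le2$.

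Let $e_l$ be the standard basis vector of $\R^q$ whose index is congruent to $l$ modulo $q$. Set
\[
 \beta_l=2^{-l/q}+4^{-l/q},\qquad t_l=N^{-l^2-1/2},\qquad r_l=N^{-2l}t_l.
\]
For a sequence of digits $\sigma=(\sigma_l)_{l\ge3}$ in $\{-1,1\}$, put $b(\sigma)=\sum_l\sigma_l\beta_le_l$. We have
\begin{equation}\label{eq:gap}
 \beta_l-\sum_{i\ge1}\beta_{l+iq}=\tfrac23\,4^{-l/q}>0,\qquad\sum_{i\ge1}\beta_{l+iq}\ge2^{-l/q}.
\end{equation}
So $b$ is injective, and its image is a product of $q$ Cantor sets. At stage $a$, each of these consists of $2^a$ disjoint intervals of length at least $2^{-a}/C$. Thus the image of $b$ has positive measure.

\medskip\noindent\textbf{Step 1. The set $S$.}
We construct smooth maps $g_j^\sigma\colon\R^k\to\R^q$ which depend only on the digits $\sigma_l$ with $l^2\le j$. On each cube $Q$ of generation $j$, with center $c_Q$, the map $g_j^\sigma$ will be affine with differential $B(y_Q)$, where $y_Q=(c_Q,g_j^\sigma(c_Q))$.

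Start with $g_8^\sigma=0$. Let $h_j=\sigma_lt_le_l$ if $j=l^2$, and $h_j=0$ if $j$ is not a square. For a cube $Q$ of generation $j$ with parent $P$, put
\[
 y_Q=\bigl(c_Q,\ g_{j-1}^\sigma(c_Q)+h_j+\col(Q)N^{2-2j}e_1\bigr).
\]
Define $g_j^\sigma=g_{j-1}^\sigma+h_j+\zeta_j$, where
\[
 \zeta_j(\xi)=\sum_Q\chi_Q(\xi)\Bigl[\col(Q)N^{2-2j}e_1+\bigl(B(y_Q)-B(y_P)\bigr)(\xi-c_Q)\Bigr].
\]
This map has the required form. Inductively $|y_Q-y_P|\le CN^{1-j}$, so all the points $y_Q$ stay within $CN^{-8}$ of $0$. It follows that
\begin{equation}\label{eq:zeta}
 \|\zeta_j\|_\infty\le CN^{2-2j},\qquad
 \zeta_j=\col(Q)N^{2-2j}e_1+O(N^{1-2j})\ \text{ on }Q,\qquad
 \|g_j^\sigma\|_{C^2}\le C_Nj^5.
\end{equation}
The maps $g_j^\sigma$ converge uniformly to a map $g^\sigma$. For $l\ge3$ we have $N^{2-2l^2}\le r_l$ and $t_{l+1}\le r_l$. Therefore
\begin{equation}\label{eq:tail}
 \|g_j^\sigma-g_{l^2-1}^\sigma-\sigma_lt_le_l\|_\infty\le Cr_l\qquad(j\ge l^2).
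\end{equation}

Let $S$ be the compact set of all points $Y(\xi,\sigma)=(\xi,g^\sigma(\xi))$ with $\xi\in E$. For large $N$ it lies in $O$. If $y=Y(\xi,\sigma)$ and $Q\ni\xi$ has generation $j$, then $|y-y_Q|\le CN^{-j}$, and hence
\begin{equation}\label{eq:slope}
 |Dg_j^\sigma(\xi)-B(y)|\le CN^{-j}.
\end{equation}
There are at most $N^{kj}2^{\sqrt j}$ points $y_Q$ of generation $j$, so $\dim S\le k$. Equality holds because $S$ projects onto $E$.

\medskip\noindent\textbf{Step 2. Vertical displacements.}
Let $y=Y(\xi,\sigma)$ and $y'=Y(\xi',\sigma')$. Write $v(y,y')=v_1+v_2$, where
\[
 v_1=g^\sigma(\xi')-g^\sigma(\xi)-B(y)(\xi'-\xi),\qquad v_2=g^{\sigma'}(\xi')-g^\sigma(\xi').
\]
If $\sigma=\sigma'$, then $v_2=0$. If they first differ at the index $l$, then \eqref{eq:tail} gives
\begin{equation}\label{eq:v2}
 v_2=\pm2t_l\bigl(e_l+O(N^{-1})\bigr).
\end{equation}
If $\xi=\xi'$, then $v_1=0$. Otherwise $\xi$ and $\xi'$ lie in distinct siblings $Q,Q'$ of some generation $j$. The map $g_{j-1}^\sigma$ is affine on their parent, and the constants $h_i$ cancel in $v_1$. By \eqref{eq:zeta} and \eqref{eq:slope},
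\[
 v_1=\bigl(\col(Q')-\col(Q)\bigr)N^{2-2j}e_1+O\bigl(N^{1-j}|\xi'-\xi|+N^{1-2j}\bigr).
\]
If $|\xi'-\xi|\ge N^{-j}$, this gives $|v_1|\le C_N|\xi'-\xi|^2$. If not, the colors differ, and
\begin{equation}\label{eq:v1}
 v_1=aN^{2-2j}\bigl(e_1+O(N^{-1})\bigr),\qquad1\le|a|\le2^k.
\end{equation}

Put $v_*=v_1+v_2$ in this last case, and $v_*=v_2$ in all other cases. Then $|v(y,y')-v_*|\le C_N|\xi'-\xi|^2$. The exponent of $N$ is a half-integer in \eqref{eq:v2} and an integer in \eqref{eq:v1}. So when both terms are present, one is larger than the other by a factor of at least $N^{1/2}/C$. Consequently, either no term is present and $v_*=0$, or
\[
 v_*=s\bigl(e+O(N^{-1/2})\bigr),
\]
where $e$ is a basis vector and $s$ is the coefficient of the larger term. For large $N$ this gives $|\alpha\cdot v_*|\ge\frac12c_0|v_*|$ for all $\alpha\in\mathcal A$, which proves (3).

The same estimates show that
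\begin{equation}\label{eq:ultra}
 C_N^{-1}\max\{N^{-2j},t_l\}\le\rho(y,y')^2\le C_N\max\{N^{-2j},t_l\},
\end{equation}
where the first entry is read as $0$ if $\xi=\xi'$, and the second if $\sigma=\sigma'$. The square root of this maximum is an ultrametric. This proves (4) and the injectivity of $Y$.

\medskip\noindent\textbf{Step 3. The convex function.}
Define
\[
 f_l^\sigma(\xi,z)=\sigma_l\beta_l\,e_l\cdot\bigl(z-g_{l^2}^\sigma(\xi)\bigr),\qquad
 U_\sigma=\Lambda|\xi|^2+\sum_{l\ge3}f_l^\sigma,\qquad U=\max_\sigma U_\sigma.
\]
Since $\sum_l\beta_ll^{10}<\infty$, the functions $U_\sigma$ have uniformly bounded Hessians and depend continuously on $\sigma$ in $C^2(K)$. Each is the sum of $b(\sigma)\cdot z$ and a function of $\xi$. We fix $\Lambda$ so large that they are all convex. For $y=Y(\xi,\sigma)$, put $\Pi(y)=\nabla U_\sigma(y)$. Its vertical part is $b(\sigma)$, so (1) follows from Step~0.

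Let $y=Y(\xi,\sigma)$ and $y'=(\xi',z')\in K$. Expand $g_{l^2}^\sigma$ at $\xi$, and use \eqref{eq:zeta}--\eqref{eq:slope} together with $N^{-l^2}|\xi'-\xi|\le r_l+|\xi'-\xi|^2$. We obtain
\begin{equation}\label{eq:taylor}
 |z'-g_{l^2}^\sigma(\xi')|\le Cr_l+C_Nl^{10}\rho(y,y')^2.
\end{equation}
Suppose that $\sigma'$ first differs from $\sigma$ at $l$. Then $f_i^{\sigma'}=f_i^\sigma$ for $i<l$. For $i\ge l$, \eqref{eq:tail} gives
\[
 g_{i^2}^\sigma=g_{l^2}^\sigma+O(r_l),\qquad g_{i^2}^{\sigma'}=g_{l^2}^\sigma-2\sigma_lt_le_l+O(r_l).
\]
Therefore
\[
 U_{\sigma'}(y')-U_\sigma(y')\le2t_l\sigma_le_l\cdot\sum_{i\ge l}\sigma_i'\beta_ie_i
 +C\beta_l\bigl(r_l+|z'-g_{l^2}^\sigma(\xi')|\bigr).
\]
As $\sigma_l\sigma_l'=-1$, the first term is at most $-\frac43\,4^{-l/q}N^{2l}r_l$, by \eqref{eq:gap}. For large $N$ we conclude from \eqref{eq:taylor} that
\begin{equation}\label{eq:key}
 U_{\sigma'}(y')-U_\sigma(y')\le-r_l+C_N\beta_ll^{10}\rho(y,y')^2.
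\end{equation}
Thus $U_\sigma\le U\le U_\sigma+C_N\rho(y,\cdot)^2$ on $K$, which gives the inequalities in (2).

Finally, let $y,y'\in S$ and $r=\rho(y,y')$. Put $y''=y+(u,B(y)u)$ with $|u|=r$. This point lies in $K$ for large $N$, and it is within $\rho$-distance $Cr$ of both $y$ and $y'$. By the inequalities just proved, the supporting affine functions of $U$ at $y$ and at $y'$ differ by at most $C_Nr^2$ at $y$ and at $y''$. Hence $|(\Pi(y')-\Pi(y))\cdot(u,B(y)u)|\le C_Nr^2$. Since $|B(y')-B(y)|\le Cr$, the horizontal part of $\Pi$ is Lipschitz with respect to $\rho$.
\end{proof}

From now on $N$ is fixed, and constants may depend on it. Let $\nu_0$ be the pullback of Lebesgue measure under $\Theta$. It is a nonzero finite measure on $S$.

\begin{corollary}\label{cor:density}
Let $S'\subset S$ be compact, and let $(y,p(y))$ be regular for every $y\in S'$. Assume that, near each point of $S'$, we have $p=\nabla f-\tau\Pi$ for some $\tau>0$ and some $f\in C^2(K)$ with $D^2f\le\kappa$. Then $y\mapsto X(y,p(y))$ is locally injective on $S'$, and it sends $\nu_0|_{S'}$ to a measure with bounded density.
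\end{corollary}

\begin{proof}
The map $\Pi$ is monotone because $U$ is convex. By Proposition~\ref{prop:inverse}, on small pieces of $S'$ both $y$ and $p(y)$ are Lipschitz functions of $X(y,p(y))$. The same is then true of $\Pi(y)$, and so of $\Theta(y)$. A Lipschitz map between subsets of $\R^n$ increases volume by at most a constant factor, and finitely many pieces cover $S'$.
\end{proof}

\section{Carnot groups and the multi-marginal Monge problem}\label{sec:monge}

This section builds potentials on $S$ and uses them to prove the main theorem.

\subsection{Horizontal jets}
\begin{definition}
A \emph{jet} is a pair of maps $w\colon S\to\R$ and $\eta\colon S\to\R^k$ such that, for some $L$ and all $y,y'\in S$,
\[
 |\eta(y')-\eta(y)|\le L\rho(y,y'),\qquad|w(y')-T_y(y')|\le L\rho(y,y')^2,
\]
where $T_y(y')=w(y)+\eta(y)\cdot(\xi'-\xi)$. Its \emph{size} is the least such $L$. A covector $(y,p)$ with $y\in S$ and $|p|\le\kappa$ is \emph{$\delta$-adapted} to the jet if, for all $\bar y\in S$ and $y'\in K$,
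\begin{equation}\label{eq:adapted}
 F_w(y,p;y')\ge T_{\bar y}(y')-\delta\rho(\bar y,y')^2+\tfrac\kappa2|y'-y|^2.
\end{equation}
\end{definition}

For $p_0\in\R^n$ and $\tau\ge0$, let $J(p_0,\tau)$ consist of the function $w(y)=p_0\cdot y-\tau U(y)$ and the horizontal part of $p_0-\tau\Pi(y)$. By Theorem~\ref{thm:set}(2), it is a jet of size at most $C(|p_0|+\tau)$.

The second part of the next proposition is the source of the counterexamples. It places no condition linking the vertical part of $p$ to the jet.

\begin{proposition}\label{prop:adapted}
For every $\delta>0$ there is $\varepsilon>0$ such that the following hold for all $y\in S$.
\begin{itemize}
\item[(1)] If $|p_0|+\tau\le\varepsilon$, then $(y,p_0-\tau\Pi(y))$ is $\delta$-adapted to $J(p_0,\tau)$.
\item[(2)] Let $(w,\eta)$ be a jet of size at most $\varepsilon$. Let $p$ have horizontal part $\eta(y)$, with $|p|\le\varepsilon$. If the geodesic $X(y,tp)$ has an abnormal lift starting at some $\alpha\in\mathcal A$, then $(y,p)$ is $\delta$-adapted to $(w,\eta)$.
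\end{itemize}
\end{proposition}

\begin{proof}
In (1), the function $w$ is concave on $K$, with supergradient $p=p_0-\tau\Pi(y)$ at $y$. By \eqref{eq:lower}, $F_w(y,p;y')\ge w(y')+\kappa|y'-y|^2$. By Theorem~\ref{thm:set}(2), $w(y')\ge T_{\bar y}(y')-C\varepsilon\rho(\bar y,y')^2$.

For (2), write $v=v(y,y')$ and
\[
 Z=|\alpha\cdot v|+|y'-y|^2+\rho(\bar y,y')^2.
\]
Then $|\bar y-y|^2\le2Z$, and \eqref{eq:cocycle} gives $|\alpha\cdot v(y,\bar y)|\le CZ$. Theorem~\ref{thm:set}(3) yields $\rho(y,\bar y)^2\le CZ$. Using \eqref{eq:cocycle} again, we get $|v|\le CZ$. Also
\[
 T_y(y')-T_{\bar y}(y')=T_y(\bar y)-w(\bar y)+(\eta(y)-\eta(\bar y))\cdot(\xi'-\bar\xi)\ge-C\varepsilon Z.
\]
By Proposition~\ref{prop:lower}(2),
\begin{align*}
 F_w(y,p;y')&\ge T_y(y')-\varepsilon|v|+\kappa|\alpha\cdot v|+\kappa|y'-y|^2\\
 &\ge T_{\bar y}(y')-C\varepsilon Z+\kappa|\alpha\cdot v|+\kappa|y'-y|^2.
\end{align*}
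It suffices to take $\varepsilon\le\kappa$ with $C\varepsilon\le\min\{\delta,\kappa/2\}$.
\end{proof}

For products of groups, we also need the fact that every Lipschitz field on $S$ has a potential.

\begin{proposition}\label{prop:integrate}
If $\eta\colon S\to\R^k$ is $L$-Lipschitz with respect to $\rho$, there is a jet $(w,\eta)$ of size at most $CL$.
\end{proposition}

\begin{proof}
Normalize the ultrametric of Theorem~\ref{thm:set}(4) to have diameter $1$. Its closed balls of radius $2^{-j}$, $j\ge0$, form nested partitions of $S$. Choose a point in each ball. For $y\in S$, let $y^j=(\xi^j,z^j)$ be the chosen point of the ball of radius $2^{-j}$ containing $y$, and put
\[
 w(y)=\sum_{j\ge0}\eta(y^j)\cdot(\xi^{j+1}-\xi^j).
\]
The sum over $j\ge i$ equals $\eta(y^i)\cdot(\xi-\xi^i)+O(L4^{-i})$. For $y\ne y'$, take the last $i$ for which they share a ball. Then $w(y')-w(y)=\eta(y)\cdot(\xi'-\xi)+O(L4^{-i})$, and $2^{-i}\le C\rho(y,y')$.
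\end{proof}

\subsection{Counterexamples}
\begin{theorem}\label{thm:main}
Let $G$ be a Carnot group of rank $k$. Assume one of the following:
\begin{itemize}
\item[(1)] every horizontal line of $G$ is abnormal, and $m\ge4$;
\item[(2)] $G$ is free, of step at least two and rank at least four, and $m\ge3$;
\item[(3)] $G=G_1\times G_2$ is a metric product of nonabelian Carnot groups, and $m\ge4$.
\end{itemize}
Then there are $\mu_1,\ldots,\mu_m\in\Pc(G)$, where $\mu_1$ has a bounded density, such that:
\begin{itemize}
\item[(a)] The Wasserstein barycenter is unique and is carried by a compact set of Euclidean Hausdorff dimension $k$. In particular, it is singular.
\item[(b)] The problem \eqref{kp} has a unique solution, whose conditional measure given $x_1$ consists of two atoms of mass $1/2$, for $\mu_1$-a.e.\ $x_1$. The problem \eqref{mp} has no solution.
\end{itemize}
If every horizontal line is abnormal, \textup{(a)} can also be achieved with $m=3$.
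\end{theorem}

\begin{proof}
\textbf{Step 0. Abnormal covectors.}
We choose an open convex cone $\mathcal C\subset V_1$ and a class of abnormal curves.

In case (1), the space \eqref{eq:Aeta} is nonzero, is unchanged when $\eta$ is multiplied by a nonzero scalar, and has constant dimension on a dense open set. Take a narrow cone $\mathcal C$ of noncentral vectors in this set. Lines with direction in $\pm\mathcal C$ have abnormal lifts whose initial covectors depend continuously on the starting point and the unit direction.

In case (2), fix orthonormal vectors $u_1,u_2\in V_1$, and let $\mathcal C$ be a narrow cone around $u_1$. For $\eta\in\mathcal C$ put $P(\eta)=\operatorname{span}(\eta,u_2)$. Choose a plane $P'(\eta)\perp P(\eta)$ depending continuously on $\eta/|\eta|$. Since $G$ is free, the orthogonal projection of $V_1$ onto any plane extends to a homomorphism onto the Heisenberg group generated by that plane. For the plane $P'(\eta)$, this homomorphism sends each horizontal curve with velocities in $P(\eta)$ to a constant curve. So the pullback of the contact form is an abnormal lift of every such curve.

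In case (3), let $\mathcal C$ consist of vectors whose $G_1$-component is not central. A horizontal curve which moves in only one factor is abnormal, with initial covector any nonzero vertical covector of the other factor. Fix one such covector for each factor.

We have obtained one or two continuous families of nonzero vertical covectors. Scale them to have norm $1/2$, and rotate the $z$-coordinates so that all their components are nonzero at $o$ for some direction in $\mathcal C$. After shrinking $\mathcal C$, there are $c_0>0$ and a neighborhood $O$ of $o$ over which all these covectors lie in $\mathcal A$. Apply Theorem~\ref{thm:set}. By \eqref{eq:rho-d}, we can fix $\delta>0$ with $m\delta\rho^2\le d^2/4$ on $K\times K$. Let $\varepsilon$ be given by Proposition~\ref{prop:adapted}. Below, ``small'' means small enough for that proposition to apply to all the jets and covectors which occur.

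\medskip\noindent\textbf{Step 1. The first marginal.}
Fix $y_0\in\supp\nu_0$ and a small regular covector $(y_0,\bar p)$ whose horizontal part lies in $\mathcal C$. Take a small $\tau>0$, and put
\[
 p_0=\bar p+\tau\Pi(y_0),\qquad(w_1,\eta_1)=J(p_0,\tau),\qquad p_1(y)=p_0-\tau\Pi(y).
\]
Let $S'$ be a compact neighborhood of $y_0$ in $S$, and let $\nu$ be the normalized restriction of $\nu_0$ to $S'$. We take $S'$ so small that the open conditions imposed at $y_0$, here and in Step~2, hold throughout $S'$. By Corollary~\ref{cor:density}, we may assume that $y\mapsto X(y,p_1(y))$ is injective on $S'$, and its image measure $\mu_1$ has a bounded density.

\medskip\noindent\textbf{Step 2. The other marginals.}
We define jets $(w_i,\eta_i)$, $2\le i\le m$, so that all $m$ jets sum to zero and the last one is zero. For each $i$ and $y\in S'$ we choose one adapted covector, except for a single index $i_*$, for which we choose two with distinct images under $X$. All choices are continuous in $y$. Indices not mentioned get the zero jet and the zero covector.

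\emph{Case \textup{(1)}.} Choose a small covector $p_*$ at $y_0$ with horizontal part in $\mathcal C$ whose geodesic is not a line. Put
\[
 (w_3,\eta_3)=J(p_*,0),\qquad(w_2,\eta_2)=-(w_1,\eta_1)-(w_3,\eta_3).
\]
On $S'$ we have $\eta_3\in\mathcal C$ and $\eta_2\in-\mathcal C$. For $i=2$, take the straight covector with horizontal part $\eta_2(y)$. For $i_*=3$, take both $p_*$ and the straight covector with horizontal part $\eta_3(y)$. The covector $p_*$ is adapted by Proposition~\ref{prop:adapted}(1), and the straight ones by Proposition~\ref{prop:adapted}(2). For the last assertion of the theorem, take $p_*=0$ and $m=3$ instead.

\emph{Case \textup{(2)}.} Put $(w_2,\eta_2)=-(w_1,\eta_1)$ and $i_*=2$. The first covector is the straight one. For the second, take the Heisenberg group generated by $P(\eta_1(y))$, and pull back the covector with horizontal part $\eta_2(y)$ and a small fixed nonzero vertical part. It generates the horizontal lift of a circular arc parallel to that plane. Both covectors are adapted by Step~0 and Proposition~\ref{prop:adapted}(2).

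\emph{Case \textup{(3)}.} Let $\eta_2$ and $\eta_3$ be the components of $-\eta_1$ in $G_1$ and $G_2$. Take $w_2$ from Proposition~\ref{prop:integrate}, and put $w_3=-w_1-w_2$. Both jets are small. For $i=3$, take the straight covector. For $i_*=2$, take the straight covector, and also its sum with a small vertical covector of $G_1$ for which the geodesic is not a line. Each of these geodesics moves in only one factor, so Proposition~\ref{prop:adapted}(2) applies.

Let $\varpi_i$ be the law of the chosen covector when $y$ has law $\nu$. For $i=i_*$, each of the two choices has probability $1/2$. Put $\mu_i=X_\sharp\varpi_i$. In particular, $\mu_m=\nu$.

\medskip\noindent\textbf{Step 3. Optimality.}
Let $(y_i,p_i)\in\supp\varpi_i$ and $y'\in K$. For $i<m$, apply \eqref{eq:adapted} with $\bar y=y_m$. The terms $T_{\bar y}$ cancel because the jets sum to zero. The last marginal contributes $\frac12d^2(y_m,y')$. By the choice of $\delta$,
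\[
 \sum_{i=1}^mF_{w_i}(y_i,p_i;y')\ge\frac\kappa2\sum_{i<m}|y'-y_i|^2+\frac14d^2(y_m,y').
\]
Proposition~\ref{prop:criterion} shows that $\nu$ is the unique barycenter. This proves (a).

All the measures $\varpi_i$ except $\varpi_{i_*}$ are graphs over $\nu$. They therefore have exactly one coupling with a common base point $y$, and \eqref{kp} has a unique solution. Under this solution $x_1$ and $y$ determine each other. Given $y$, the point $x_{i_*}$ takes two distinct values with equal probability. So the solution is not induced by a map.

Finally, $\mu_1$ has no atoms and $c$ is continuous. For two marginals with these properties, the Monge infimum equals the Kantorovich minimum \cite{Pra07}. Apply this to $\mu_1$ and the law of $(x_2,\ldots,x_m)$ under the optimal plan. We find that \eqref{mp} and \eqref{kp} have the same infimum. A solution of \eqref{mp} would thus solve \eqref{kp}, which is impossible.
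\end{proof}

Condition~A of \cite{PPV21,Lin26} requires every marginal to give zero mass to the set of barycenters of tuples in $\prod_i\supp\mu_i$. It implies Condition~B. The translations used in \cite[Example~4.6]{Lin26} let us impose it on our examples.

\begin{corollary}\label{cor:A}
Let every horizontal line of $G$ be abnormal, and let $m\ge4$. On $G\times\R$ there are marginals as in Theorem~\ref{thm:main} which also satisfy Condition~A. Hence \cite[Theorems~4.4, 5.4 and~5.5]{Lin26} fail without ideality, already in a Carnot group of step two and dimension seven.
\end{corollary}

\begin{proof}
By \eqref{eq:Aeta}, Theorem~\ref{thm:main}(1) applies to $G\times\R$. Translate $\mu_i$ by $a_i$ in the factor $\R$, where $\sum_ia_i=0$. If $s_i$ is the real coordinate of $x_i$, this changes $\sum_id^2(x_i,y)$ by $\sum_i(2a_is_i+a_i^2)$. This quantity does not depend on $y$, and its integral does not depend on the plan. So barycenters are unchanged, and optimal plans correspond. If all $|a_i|$ are large, the translated supports are disjoint from the set of barycenters. For the last assertion, let $G$ be free of rank three and step two.
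\end{proof}

\section{Singularity of the barycenter of a countable family}\label{sec:countable}

Abnormal minimizers are not needed for infinite families. We can instead balance each term $f_l^\sigma$ of $U$ by its own marginal, placed very close to $S$.

\begin{theorem}\label{thm:countable}
Let $(M,\D,g)$ be a complete sub-Riemannian manifold such that $\D_y\ne T_yM$ on some nonempty open set. Let $\lambda_l=6/(\pi l)^2$ for $l\ge1$. There are probability measures $\mu_1,\mu_2,\ldots$, supported in a common compact set and each having a bounded density, whose Wasserstein barycenter with weights $\lambda_l$ is unique and singular. If $\D$ has constant rank $k<n$ on an open set, the barycenter can be carried by a set of Euclidean Hausdorff dimension $k$.
\end{theorem}

\begin{proof}
\textbf{Step 0. Setup.}
The rank of $\D$ is lower semicontinuous, so it equals some $k<n$ near some point $o$. Apply Theorem~\ref{thm:set} with any $c_0$, and keep the notation of its proof. Write $\sigma(y)$ for the digits of $y\in S$. Put $f_1^\sigma=0$ and $f_2^\sigma=\Lambda|\xi|^2$, so that $U_\sigma=\sum_{l\ge1}f_l^\sigma$.

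Let $\tau>0$ be small. For $l\ge2$, put $\tau_l=\tau\lambda_lr_l$ and take $a_l\in\R^n$ with $|a_l|\le\tau_l$. Put $\tau_1=\tau-\sum_{l\ge2}\tau_l>0$ and $a_1=-\sum_{l\ge2}a_l$. Define
\[
 W_l^\sigma(y')=\lambda_l^{-1}\bigl(\tau f_l^\sigma(y')+a_l\cdot y'-\tau_lU(y')\bigr),\qquad y'\in K.
\]
Then
\begin{equation}\label{eq:sumW}
 \sum_l\lambda_lW_l^\sigma=\tau(U_\sigma-U).
\end{equation}
For $y\in S$, set
\[
 w_l(y)=W_l^{\sigma(y)}(y),\qquad p_l(y)=\lambda_l^{-1}\bigl(\tau\nabla f_l^{\sigma(y)}(y)+a_l-\tau_l\Pi(y)\bigr).
\]
By \eqref{eq:sumW}, $\sum_l\lambda_lw_l=0$. The numbers $\beta_ll^{10}/\lambda_l$ are bounded. Hence $\tau f_l^\sigma/\lambda_l$ has $C^2(K)$-norm at most $C\tau$, and $|p_l|\le C\tau<\kappa$. Here and below, $C$ does not depend on $l$ or $\tau$.

\medskip\noindent\textbf{Step 1. The marginals.}
Choose the $a_l$, $l\ge2$, independently and uniformly in their balls. Then every $a_l$, including $a_1$, has an absolutely continuous law. By Fubini's theorem, there is a choice for which, at $\nu_0$-almost every $y$, all the covectors $(y,p_l(y))$ are regular. Let $S'$ be a compact set of such points with $\nu_0(S')>0$, and let $\nu$ be the normalized restriction of $\nu_0$ to $S'$. Let $\mu_l$ be the image of $\nu$ under $y\mapsto X(y,p_l(y))$. The function $f_l^\sigma$ depends on finitely many digits, and these are locally constant on $S$. By Corollary~\ref{cor:density}, each $\mu_l$ has a bounded density.

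\medskip\noindent\textbf{Step 2. Estimates for each marginal.}
Take $y_l\in S'$ for $l\ge1$, and $y'\in K$. Let $\bar y$ be a point of $S$ nearest to $y'$ for the distance $d$. Put
\[
 \bar\sigma=\sigma(\bar y),\qquad D=d(\bar y,y'),\qquad D_l=d(y_l,y')\ge D,\qquad F_l=F_{w_l}(y_l,p_l(y_l);y').
\]
By \eqref{eq:lower} and the convexity of $U$,
\begin{equation}\label{eq:near}
 F_l\ge W_l^{\sigma(y_l)}(y')+\tfrac\kappa2|y'-y_l|^2.
\end{equation}
Fix a small $c_1>0$, independent of $l$ and $\tau$. If $l\ge3$ and $D_l^2<c_1r_l$, then $d^2(y_l,\bar y)<4c_1t_l$. By \eqref{eq:rho-d} and \eqref{eq:ultra}, the digits of $y_l$ and $\bar y$ agree up to the index $l$. In this case we may replace $\sigma(y_l)$ by $\bar\sigma$ in \eqref{eq:near}. For $l\le2$ we may always do so.

Suppose now that $l\ge3$ and $D_l^2\ge c_1r_l$. By \eqref{eq:taylor},
\[
 |w_l(y_l)|\le C\tau r_l,\qquad|W_l^{\bar\sigma}(y')|\le C\tau(r_l+D^2).
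\]
By \eqref{eq:slope}, the horizontal part of $p_l(y_l)$ has norm at most $C\tau\sqrt{r_l}$. So $X(y_l,p_l(y_l))$ is within distance $C\tau\sqrt{r_l}$ of $y_l$. The triangle inequality gives, for small $\tau$,
\[
 F_l-W_l^{\bar\sigma}(y')\ge\tfrac12D_l^2-C\tau(r_l+D_l^2)\ge\tfrac14D_l^2\ge\tfrac18D^2+\tfrac\kappa4|y'-y_l|^2.
\]
The last step uses \eqref{eq:lower} with $p=0$.

\medskip\noindent\textbf{Step 3. Optimality.}
Summing these estimates and using \eqref{eq:sumW}, we obtain
\begin{equation}\label{eq:sumF}
 \sum_l\lambda_lF_l\ge-\tau(U-U_{\bar\sigma})(y')+\frac{D^2}8\sum_{l\ge3:\ c_1r_l\le D^2}\lambda_l+\frac\kappa4\sum_l\lambda_l|y'-y_l|^2.
\end{equation}
Suppose that $U(y')=U_{\sigma'}(y')>U_{\bar\sigma}(y')$, and that $\sigma'$ first differs from $\bar\sigma$ at $l$. By \eqref{eq:key},
\[
 0<(U-U_{\bar\sigma})(y')\le-r_l+C\lambda_lD^2.
\]
In particular $c_1r_l\le D^2$, provided that $c_1\le1/C$. So this index occurs in the middle term of \eqref{eq:sumF}, which dominates the first term when $C\tau\le1/8$. Thus, in all cases,
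\[
 \sum_l\lambda_lF_l\ge\frac\kappa4\sum_l\lambda_l|y'-y_l|^2.
\]
By Proposition~\ref{prop:criterion}, the unique barycenter is $\nu$, which is carried by $S$.
\end{proof}

\section{Further discussion}\label{sec:further}

We close with two matters that our results do not settle.

\textbf{Topic 1.} In Theorem~\ref{thm:main} the last marginal is singular, as the Riemannian theorems allow. We do not know whether \eqref{mp} can fail to have a solution in a Carnot group when all the marginals are absolutely continuous. The theorem also does not cover groups with few abnormal lines, such as $\mathbb H\times\R$ or the Engel group.

\textbf{Topic 2.} Lin asks for sub-Riemannian barycentric inequalities \cite[Section~6]{Lin26}, and Theorem~\ref{thm:countable} restricts their possible form. By uniqueness, the weighted barycenters of the finite truncations of our family converge weakly to the singular measure $\nu$. Hence, even in a fixed compact subset of $\mathbb H$, the entropy of a barycenter cannot be bounded in terms of one marginal and a lower bound on its weight. On compact Riemannian manifolds such a bound holds \cite{KP17}. Our densities are not shown to be bounded uniformly in $l$, and it remains to decide whether a uniform bound would restore absolute continuity.

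\end{document}
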